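# A short proof of the likelihood-ratio testing radius for convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Wainwright and Guntuboyina determined, up to constants, the separation at which the generalized likelihood ratio test (GLRT) distinguishes two nested convex cones in Gaussian noise. We give a short proof from Moreau's decomposition, the Gaussian covariance identity and Chebyshev's inequality. It uses no normal approximation and no chi-square mixture representation, and it extends the lower bound from error levels $\rho\le0.11$ to all $\rho<1$. We also show that the upper bound, as originally stated, fails for some composite null hypotheses. The same method gives the correct radius for every non-oblique pair of cones.

## 1. Introduction

### The problem

We observe $y=\theta+\sigma g$ with $g\sim N(0,I_d)$. By scaling we take $\sigma=1$; for general $\sigma$, replace $\epsilon$ by $\epsilon/\sigma$ below. Write $|\cdot|$ for the Euclidean norm, $\Pi_C$ for the projection onto a closed convex cone $C$, and $C^*$ for its polar cone.

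Let $C_1\subsetneq C_2$ be closed convex cones that are *non-oblique*, meaning $\Pi_{C_1}=\Pi_{C_1}\Pi_{C_2}$. The GLRT rejects when
$$T(y)=|\Pi_{C_2}y|^2-|\Pi_{C_1}y|^2\ge\beta .$$
Its best uniform error at separation $\epsilon>0$ is
$$\mathcal E(\epsilon)=\inf_{\beta\ge0}\Big\{\sup_{\theta\in C_1}\mathbb P_\theta(T\ge\beta)+\sup_{\theta\in C_2,\ \operatorname{dist}(\theta,C_1)>\epsilon}\mathbb P_\theta(T<\beta)\Big\}.$$
Put $K=C_2\cap C_1^*$ and $\Pi=\Pi_K$. Let $\mathcal E_K(\epsilon)\le \mathcal E(\epsilon)$ be the same quantity with the alternative restricted to $\theta\in K$. Define
$$w=\mathbb E|\Pi g|,\qquad \nu=(\mathbb E|\Pi g|^2)^{1/2},\qquad m=\mathbb E\,\Pi g,$$
$$a=\min_{\eta\in K,\,|\eta|=1}\langle\eta,m\rangle,\qquad R=\min\{w,\ w^2/a^2\},$$
with the convention $1/0=\infty$. We will see that $K\neq\{0\}$ and $a\ge0$, so $R$ is the quantity $\delta^2_{\rm LR}$ of [WWG].

### Previous results

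The main theorem of Wei, Wainwright and Guntuboyina [WWG, Theorem 1] states that, with constants depending only on $\rho$:

- **(a)** $\mathcal E(\epsilon)\le\rho$ if $\epsilon^2\ge B_\rho R$, for $0<\rho<1/2$;
- **(b)** $\mathcal E(\epsilon)\ge\rho$ if $\epsilon^2\le b_\rho R$, for $0<\rho\le0.11$.

Their proof begins by replacing $\mathcal E$ with $\mathcal E_K$. It then bounds $\mathbb E|\Pi(\theta+g)|-w$ on both sides by truncation and concentration arguments. Part (b) also needs the chi-square mixture representation of $|\Pi g|^2$, the total-variation central limit theorem of Goldstein, Nourdin and Peccati [GNP], and three cases for the threshold $\beta$.

The only other proof I know is by Han, Sen and Shen [HSS]. For a subspace $C_1$ and $\nu\to\infty$, they recover the rate from an asymptotically exact power formula. That formula rests on normal approximation through the second-order Poincaré inequality.

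### Results of this paper

**Theorem 1.** *Let $0<\rho<1$, $B_\rho=(600/\rho)^2$ and $b_\rho=((1-\rho)/6)^6$. For every non-oblique pair:*

*(a) if $\epsilon^2\ge B_\rho R$, then $\mathcal E_K(\epsilon)\le\rho$;*

*(b) if $\epsilon^2\le b_\rho R$, then $\mathcal E(\epsilon)\ge\mathcal E_K(\epsilon)\ge\rho$.*

*Moreover, $\mathcal E=\mathcal E_K$ whenever $C_1\perp K$, and in particular whenever $C_1$ is a subspace.*

This contains the statement that the argument of [WWG] establishes. **Part (a) with $\mathcal E$ in place of $\mathcal E_K$ is false for general non-oblique pairs.** Section 4 gives a counterexample. The radii computed in the examples of [WWG] have subspace nulls and are unaffected.

To state the correct result for all pairs, associate with each unit vector $\eta\in K$ the cone
$$K_\eta=K\cap(C_1\cap\eta^\perp)^\perp ,$$
which contains $\eta$. Let $\nu_\eta,m_\eta$ be the quantities $\nu,m$ for this cone, and set
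$$D_\eta=w+\nu^2-\nu_\eta^2,\qquad R_\eta=\min\Big\{D_\eta,\ \frac{D_\eta^2}{\langle\eta,m_\eta\rangle^2}\Big\},\qquad R^*=\sup_\eta R_\eta .$$
If $C_1\perp K$, then $K_\eta=K$ for every $\eta$, so $R^*=R$.

**Theorem 2.** *For each $\rho\in(0,1)$ there is $b^*_\rho>0$ such that, for every non-oblique pair, $\mathcal E(\epsilon)\le\rho$ if $\epsilon^2\ge B_\rho R^*$, and $\mathcal E(\epsilon)\ge\rho$ if $\epsilon^2\le b_\rho^*R^*$.*

The new contributions are the proof of Theorem 1 (Sections 2 and 3), the full range of $\rho$ in its non-asymptotic lower bound, and the correction in Theorem 2 (Section 4). The main simplification is Lemma 3, which replaces the central limit theorem, the mixture representation and the case analysis over thresholds. Section 5 shortens the proof of the companion minimax bound [WWG, Theorem 2]. Sections 4 and 5 are not needed for Theorem 1.

**Credit for ingredients.** Inequalities (4) and (5) below are essentially in [WWG], and we reprove them. The variance bound (7) is as in McCoy and Tropp [MT]. Comparing the mean shift of the squared statistic with $\nu$ is the viewpoint of [HSS]. Gaussian interpolation is applied to cones in [GNP] and [K]. Lemma 3 borrows two ideas: bounding a density through a covariance representation [NV], and the clipped test function of Stein's method [CGS].

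## 2. Preliminaries

### Projections

Moreau's theorem [M] says that $p=\Pi_Cx$ if and only if $p\in C$, $x-p\in C^*$ and $p\perp x-p$. In that case $x-p=\Pi_{C^*}x$. In particular,
$$\langle v,\Pi x\rangle\ge\langle v,x\rangle\quad\text{for }v\in K,\qquad\text{with equality for }v=\Pi x. \tag{1}$$
Taking $x=g$ and averaging gives $\langle v,m\rangle\ge0$ for $v\in K$.

For a non-oblique pair, Zarantonello [Z] showed that
$$\Pi_{C_2}y=\Pi_{C_1}y+\Pi y,\qquad \Pi_{C_1}y\perp\Pi y. \tag{2}$$
This is also the starting point of [WWG], and the appendix derives it from Moreau's theorem. It follows that $K\ne\{0\}$ and that $T$ equals
$$f(x):=|\Pi x|^2=\max_{k\in K}\big(2\langle k,x\rangle-|k|^2\big)=\min_{z\in K^*}|x-z|^2. \tag{3}$$
From here through Proposition 4, $K$ may be any nonzero closed convex cone.

Evaluate (3) at $x+v$, using the competitors $k=\Pi x$, $z=x-\Pi x$ and, when $v\in K$, $k=\Pi x+v$. This gives
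$$2\langle v,\Pi x\rangle\le f(x+v)-f(x)\le2\langle v,\Pi x\rangle+|v|^2\qquad(v\in\mathbb R^d), \tag{4}$$
$$f(x+v)-f(x)\ge2\langle v,x\rangle+|v|^2\qquad(v\in K). \tag{5}$$
By (4), $\nabla f=2\Pi$. Define the *signal strength*
$$S(v)=|v|^2+2\langle v,m\rangle .$$
Taking expectations in (4) and (5), and averaging the two lower bounds, we obtain
$$S(v)/2\le\mathbb Ef(v+g)-\nu^2\le S(v)\qquad(v\in K). \tag{6}$$

### The covariance identity

Let $g'$ be an independent copy of $g$, and put $g_t=tg+\sqrt{1-t^2}\,g'$. For locally Lipschitz $F,G$ with polynomially bounded gradients, the classical Gaussian covariance identity (see [BGH]) states that
$$\operatorname{Cov}(F(g),G(g))=\int_0^1\mathbb E\langle\nabla F(g),\nabla G(g_t)\rangle\,dt .$$
Indeed, by Gaussian integration by parts, the integrand is the derivative of $t\mapsto\mathbb E[F(g)G(g_t)]$.

By Cauchy–Schwarz, the identity gives the Poincaré inequality $\operatorname{Var}F(g)\le\mathbb E|\nabla F(g)|^2$. Since $\nabla f=2\Pi$ and $\Pi$ is 1-Lipschitz,
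$$\operatorname{Var}f(v+g)\le4\,\mathbb Ef(v+g),\qquad\operatorname{Var}|\Pi(v+g)|\le1. \tag{7}$$

For a unit vector $\eta\in K$, (1) gives $|\Pi g|\ge\langle\eta,g\rangle_+$. Hence $w^2\ge1/(2\pi)$ and $\nu^2\geq 1/2$. As $\nu^2\le w^2+1$ by (7), we have
$$\nu^2\ge1/2,\qquad w\le\nu\le3w. \tag{8}$$

## 3. Proof of Theorem 1

The null statistic $X=f(g)$ has mean $\nu^2$ and standard deviation at most $2\nu$. The next lemma shows that, for large $\nu$, it cannot concentrate on a scale much smaller than $\nu$.

**Lemma 3.** *For every open interval $I$ of length $s$, we have $\mathbb P(X\in I)\le(1+s/2)/\nu$.*

*Proof.* Let $h(x)$ be the point of $\bar I$ nearest to $x$, so that $\nabla(h\circ f)=2\cdot\mathbf 1_{\{f\in I\}}\Pi$ almost everywhere. Apply the covariance identity, and then (1) with $v=\Pi g$:
$$\begin{aligned}
\operatorname{Cov}(h(X),X)&=4\int_0^1\mathbb E\big[\mathbf 1_{\{X\in I\}}\langle\Pi g,\Pi g_t\rangle\big]\,dt\\
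&\ge4\int_0^1\mathbb E\big[\mathbf 1_{\{X\in I\}}\langle\Pi g,g_t\rangle\big]\,dt=2\,\mathbb E\big[X\mathbf 1_{\{X\in I\}}\big].
\end{aligned}$$
The last step uses $\mathbb E[g_t\mid g]=tg$ and $\langle\Pi g,g\rangle=X$. By Cauchy–Schwarz, the covariance is at most $(s/2)(2\nu)$. Also $\mathbb E(\nu^2-X)_+=\frac12\mathbb E|X-\nu^2|\le\nu$. Therefore
$$\nu^2\,\mathbb P(X\in I)\le\mathbb E\big[X\mathbf 1_{\{X\in I\}}\big]+\mathbb E(\nu^2-X)_+\le s\nu/2+\nu.\qquad\square$$

For $v\in K$, put $X'=f(v+g)$ and
$$e_\beta(v)=\mathbb P(X\ge\beta)+\mathbb P(X'<\beta).$$
This error is governed by the ratio $S(v)/\nu$.

**Proposition 4.** *Let $v\in K$, $r\ge1$ and $0<q\le1$.*

*(i) If $S(v)\ge r\nu$, then $e_\beta(v)\le200/r$ for $\beta=\nu^2+r\nu/4$.*

*(ii) If $S(v)\le q^3\nu$, then $e_\beta(v)\ge1-3q$ for every $\beta$.*

*Proof.* (i) By (6), $\Delta:=\mathbb EX'-\nu^2\ge r\nu/2$, so $\beta\le\mathbb EX'-\Delta/2$. Chebyshev's inequality with (7) and (8) gives
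$$e_\beta(v)\le\frac{4\nu^2}{(r\nu/4)^2}+\frac{4(\nu^2+\Delta)}{(\Delta/2)^2}\le\frac{128}{r^2}+\frac{32}{r\nu}\le\frac{200}r. \tag{9}$$

(ii) The total variation distance between $N(0,I_d)$ and $N(v,I_d)$ is $\mathbb P(|N(0,1)|\le|v|/2)\le|v|/\sqrt{2\pi}$. This settles the case $|v|\le q$.

Otherwise $q^2<|v|^2\le q^3\nu$, so $1/\nu\le q$ and $|v|\le|v|^2/q\le q^2\nu$. By (4),
$$X'-X\le\big[\,|v|^2+2\langle v,\Pi g-g\rangle\,\big]+2\langle v,g\rangle .$$
The bracket is nonnegative by (1) and has mean $S(v)$. Hence
$$\mathbb E(X'-X)_+\le S(v)+|v|\le2q^2\nu .$$
With $s=2q\nu$, Lemma 3 and Markov's inequality give
$$\begin{aligned}
1-e_\beta(v)&\le\mathbb P(X<\beta\le X')\\
&\le\mathbb P(\beta-s<X<\beta)+\mathbb P(X'-X\ge s)\le(1/\nu+q)+q\le3q.\qquad\square
\end{aligned}$$

**Proof of Theorem 1.** For $u\in C_1\subset K^*$, the maximum formula in (3) gives $f(x+u)\le f(x)$, with equality if $u\perp K$. So the worst null point is $0$, and
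$$\mathcal E_K(\epsilon)=\inf_{\beta\geq 0}\ \sup_{v\in K,\,|v|>\epsilon}e_\beta(v).$$
By (2), each $\theta\in C_2$ equals $u+v$ with $u\in C_1$, $v\in K$ and $|v|=\operatorname{dist}(\theta,C_1)$. If $C_1\perp K$, then $f(\theta+g)=f(v+g)$, so $\mathcal E=\mathcal E_K$.

(a) If $v\in K$ and $|v|^2\ge B_\rho R$, then $|v|^2\ge B_\rho w$ or $a|v|\ge\sqrt{B_\rho}\,w$. In either case
$$S(v)\ge\sqrt{B_\rho}\,w\ge(200/\rho)\,\nu .$$
Apply Proposition 4(i) with $r=200/\rho$. Its threshold does not depend on $v$.

(b) Let $\eta$ attain the minimum defining $a$, and take $v=2\sqrt{b_\rho R}\,\eta$. Then $|v|>\epsilon$ and
$$S(v)\le4b_\rho w+4\sqrt{b_\rho}\,w\le8\sqrt{b_\rho}\,\nu=q^3\nu,\qquad q=(1-\rho)/3 .$$
Apply Proposition 4(ii). $\square$

**Remark.** The statement in [WWG] leaves $B_\rho$ unspecified, while their proof gives $B_\rho=O(\log^2(2/\rho))$. To recover this order, replace Chebyshev's inequality in (i) by Gaussian concentration [BLM, Theorem 5.6]: a 1-Lipschitz function of $g$ exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. By (6)–(8),
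$$\mathbb E\sqrt{X'}-\mathbb E\sqrt X\ge\sqrt{\nu^2+r\nu/2}-\nu-1\ge(\sqrt r-3)/2,$$
because the middle expression increases in $\nu$ and $\nu\ge1/2$. For $r>9$, the threshold $\sqrt\beta=w+(\sqrt r-3)/4$ therefore has error at most $2e^{-(\sqrt r-3)^2/32}$. Take $r=O(\log(2/\rho))$ and $B_\rho=9r^2$.

## 4. General composite nulls

### A counterexample to the original form of (a)

Let $C_1=(-\infty,0]^d$ and $C_2=\mathbb R^d$. This pair is non-oblique because $\Pi_{C_2}$ is the identity. Here $K=[0,\infty)^d$, $T(y)=\sum_i(y_i)_+^2$ and $R\le\nu=\sqrt{d/2}$.

The point $\theta=(\sqrt d/2,-d,\dots,-d)$ is at distance $\sqrt d/2$ from $C_1$. As $d\to\infty$,
$$T(g)/d\to1/2,\qquad T(\theta+g)/d\to1/4\qquad\text{in probability}.$$
For every $\beta$,
$$\mathbb P(T(g)\ge\beta)+\mathbb P(T(\theta+g)<\beta)\ge\mathbb P\big(T(\theta+g)\le T(g)\big).$$
Hence $\mathcal E(\sqrt d/3)\to1$, although $(\sqrt d/3)^2/R\to\infty$.

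This agrees with Blanchard, Carpentier and Gutzeit [BCG, Section 3], who show that every test of this null needs separation $\sqrt d$ up to logarithmic factors. The original and reduced problems have the same test statistic, but their least favorable alternatives differ.

### Proof of Theorem 2

**The worst alternatives.** By (2) and Moreau's theorem, the alternatives are exactly the points $u+t\eta$, where $\eta\in K$ is a unit vector, $t>\epsilon$ and $u\in C_1\cap\eta^\perp$. Fix $\eta$, and put $f_\eta(x)=|\Pi_{K_\eta}x|^2$. For each such $u$, (3) gives
$$f(x+u)\ge f_\eta(x+u)=f_\eta(x).$$

This bound is attained in a limit. Let $u$ be the sum of finitely many elements of $C_1\cap\eta^\perp$ that span its linear hull. For $k\in K$ we have $\langle k,u\rangle\le0$, with equality only if $k\in K_\eta$. The vectors $k_n=\Pi(x+nu)$ satisfy $|k_n|^2\le f(x)$ and
$$0\le f(x+nu)=2\langle k_n,x\rangle-|k_n|^2+2n\langle k_n,u\rangle .$$
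Thus $\langle k_n,u\rangle\to0$, so every limit point of $(k_n)$ lies in $K_\eta$. Dropping the last term and using (3) gives $\limsup_n f(x+nu)\le f_\eta(x)$. Hence $f(x+nu)\downarrow f_\eta(x)$.

Now put $X=f(g)$ and $X'=f_\eta(t\eta+g)$. We have shown that
$$\mathcal E(\epsilon)=\inf_{\beta\geq0}\ \sup_{\eta,\ t>\epsilon}\big\{\mathbb P(X\ge\beta)+\mathbb P(X'<\beta)\big\}.$$
Write
$$\gamma=\nu^2-\nu_\eta^2\ge0,\qquad D=D_\eta=w+\gamma,\qquad S=t^2+2t\langle\eta,m_\eta\rangle .$$
Applying (6) and (7) to the cone $K_\eta$ gives
$$S/2-\gamma\le\mathbb EX'-\nu^2\le S-\gamma,\qquad\operatorname{Var}X'\le4\,\mathbb EX'. \tag{10}$$

**Upper bound.** If $t^2\ge B_\rho R^*$, then $S\ge\sqrt{B_\rho}\,D$, as in Theorem 1(a). By (10),
$$\Delta:=\mathbb EX'-\nu^2\ge\sqrt{B_\rho}\,w/2\ge r\nu/2,\qquad r=200/\rho .$$
The computation (9) now applies unchanged, with the same threshold for all $\eta$ and $t$.

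**Lower bound.** Put $q=(1-\rho)/3$, $\lambda=q/160$ and $b^*_\rho=(\lambda q^3/8)^2$. Choose $\eta$ with $R_\eta>R^*/4$, and take $t=2\sqrt{b_\rho^*R_\eta}>\epsilon$. As in Theorem 1(b), $S\le\lambda q^3D$.

If $S\le q^3\nu_\eta$, apply Proposition 4(ii) to $K_\eta$. Since $X\ge f_\eta(g)$, the error is at least $1-3q=\rho$.

Otherwise $\nu_\eta<\lambda D$. By (8), $\nu\ge\nu_\eta\ge1/2$, so
$$w\le\nu=\nu_\eta+\frac{\gamma}{\nu+\nu_\eta}\le\nu_\eta+\gamma .$$
Thus $D\le\lambda D+2\gamma$, which gives $D\le3\gamma$. Consequently
$$\nu_\eta\le3\lambda\gamma,\qquad1/\gamma\le6\lambda,\qquad S\le\gamma/2 .$$
By (10), $\mathbb E(X-X')\ge\gamma/2$, and both $X$ and $X'$ have standard deviation at most $2\nu$. Chebyshev's inequality gives
$$\mathbb P(X'>X)\le\frac{64\nu^2}{\gamma^2}=64\Big(\frac{\nu_\eta^2}{\gamma^2}+\frac1\gamma\Big)\le64(9\lambda^2+6\lambda)\le480\lambda=3q .$$
For every $\beta$, the error is at least $\mathbb P(X'\le X)\ge\rho$. $\square$

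In the counterexample, $K_{e_1}$ is a ray. Theorem 2 therefore gives a squared radius of order $R^*\asymp d$.

## 5. The companion minimax bound

The second theorem of [WWG] concerns arbitrary tests. We follow their second-moment argument, but clip the prior instead of conditioning it. This removes the need to estimate the moment generating function of $|\Pi g|^2$. We use the standard bound
$$\mathbb Ee^{F(g)}\le e^{\mathbb EF(g)+L^2/2} \tag{11}$$
for $L$-Lipschitz $F$ [BLM, Theorem 5.5].

**Theorem 5** ([WWG, Theorem 2]). *If $\epsilon^2\le\frac1{14}\min\{w,w^2/|m|^2\}$, then every test has uniform error at least $1/2$ at separation $\epsilon$.*

*Proof.* If $w\le21$, then $\epsilon^2<\pi/2$. Compare $0$ with any $v\in K$ such that $|v|^2=\pi/2$. The two laws are at total variation distance at most $1/2$, which proves the claim.

Suppose $w>21$. Let $\xi$ be the projection of $\Pi g$ onto the ball of radius $w$ about the origin. It is a 1-Lipschitz function of $g$ with values in $K$. Its mean $\mu$ satisfies $|\mu|\le w$ and, by (7),
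$$|\mu-m|\le\mathbb E(|\Pi g|-w)_+\le1/2 .$$
Take the prior $\theta=\sqrt\tau\,\xi$ with $\tau=4\epsilon^2/w^2$. By Chebyshev's inequality, $\mathbb P(|\theta|\le\epsilon)\le4/w^2<0.01$.

Let $Q$ be the law of $\theta+g'$, let $P=N(0,I_d)$, and let $\xi'$ be an independent copy of $\xi$. Integrating the squared likelihood ratio, and then applying (11) first to $\xi'$ and then to $\xi$, gives
$$\mathbb E_P\Big(\frac{dQ}{dP}\Big)^2=\mathbb Ee^{\tau\langle\xi,\xi'\rangle}\le\mathbb Ee^{\tau\langle\xi,\mu\rangle+\tau^2w^2/2}\le e^{\tau|\mu|^2+\tau^2w^2}.$$
By hypothesis, $\tau w\le2/7$ and $\tau|m|^2\le2/7$. Hence
$$\sqrt\tau\,|\mu|\le\sqrt{2/7}+\tfrac12\sqrt{2/147}<0.6,$$
and the exponent is less than $1/2$. The total variation distance between $P$ and $Q$ is then at most $\frac12\sqrt{e^{1/2}-1}<0.41$. Every test therefore has error at least $1-0.41-0.01>1/2$. $\square$

## Appendix: proof of (2)

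Let $p=\Pi_{C_2}y$, $u=\Pi_{C_1}y=\Pi_{C_1}p$ and $v=p-u$. By Moreau's theorem, $v\in C_1^*$ and $v\perp u$.

Put $k=\Pi_{C_2}v$. Non-obliqueness gives $\Pi_{C_1}k=\Pi_{C_1}v=0$, so $k\in C_1^*$. Since $v-k\in C_2^*$ and $v-k\perp k$,
$$|v-k|^2=\langle v-k,p-u\rangle=\langle v-k,p\rangle+\langle k,u\rangle\le0 .$$
Thus $v=k\in K$. Finally, $y-v=(y-p)+u\in C_2^*+C_1\subset K^*$, and $\langle y-v,v\rangle=|p|^2-|u|^2-|v|^2=0$. By Moreau's theorem, $v=\Pi_Ky$. $\square$
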